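\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\title{Approximating $k$-TSP in Graph Metrics within $10/7+\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $k$-TSP is the quota version of the prize-collecting traveling salesperson problem: find a shortest tour through a given root that visits at least $k$ vertices. The version with penalties can now be approximated below $3/2$. For $k$-TSP the best published ratio is $2$, and we know of no better one for the shortest-path metric of an unweighted graph. For these graph metrics we give a randomized polynomial-time $(10/7+\eps)$-approximation. We also obtain the ratio $3/2+\eps$ for $k$-stroll and for rooted orienteering in graph metrics, improving on $2+\eps$. The main step uses an ear decomposition with the fewest even ears to bound how many vertices a walk can visit with a given number of repetitions. We then build a tour that attains this number and can be cut back to any quota at almost the same cost per vertex. The results do not cover general metrics.
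\end{abstract}

\section{Introduction}
\subsection{Model and lower bound}

The input of the graphic \emph{$k$-stroll} problem is a connected unweighted graph $G=(V,E)$ on $n$ vertices, two vertices $s,t$, and an integer $k\le n$. The task is to find a shortest walk from $s$ to $t$ that visits at least $k$ distinct vertices. The case $s=t=r$ is graphic \emph{$k$-TSP} with root $r$. By shortcutting, these are the usual problems in the shortest-path metric of $G$. In \emph{rooted orienteering}, we are given $s$ and a budget $D$, and we seek a walk from $s$ of length at most $D$ that visits as many vertices as possible.

For a walk $W$, let $|W|$ be its number of steps and $V(W)$ its vertex set. Its \emph{excess}
\[
 \ex(W):=|W|+1-|V(W)|
\]
is the number of steps that end at a previously visited vertex. Throughout, $O$ is an optimal walk and $\OPT=|O|$. Then
\begin{equation}\label{eq:lower}
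 \OPT\ge k-1+\ex(O).
\end{equation}
The walk $O$ uses each edge at most twice, since otherwise two copies could be removed.

\subsection{Related work}

In prize-collecting TSP (PCTSP), the quota is replaced by a penalty for each unvisited vertex. Goemans and Williamson~\cite{GW} gave a $2$-approximation. A sequence of improvements led to the ratio $1.599$ of Blauth, Klein, and N\"agele~\cite{BKN}, the ratio $1.55576$ of Li~\cite{Li}, and a ratio just below $3/2$ by Alimi~\cite{Alimi}.

These improvements lose a constant factor on the penalties as well as on the length. The usual route from penalties to quotas needs a \emph{Lagrangian multiplier preserving} guarantee, which loses nothing on the penalties. The best published ratios for the quota and budget problems are still $2$ for $k$-TSP~\cite{Garg}, $2+\eps$ for $k$-stroll~\cite{CGRT}, and $2+\eps$ for orienteering~\cite{CKP}. For the tree problem $k$-MST, the factor $2$ was recently beaten by Gholami, Hajiaghayi, Jabbarzade, Mahdavi, and Yun~\cite{kMST}.

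Graphic TSP is the case $k=n$. M\"omke and Svensson~\cite{MS} showed how to correct parity by removing edges as well as adding them. Seb\H{o} and Vygen~\cite{SV} combined this with ear decompositions to obtain the ratio $7/5$ for tours and $3/2$ for paths. Gupta, Sohrabi, and Tun\c{c}el~\cite{GST} recently obtained $89/64$ for tours.

The closest work to ours is~\cite{SV}. We use its nice ear decompositions, its matroid method for rerouting short ears, and its three ways of constructing a tour. The use of even ears as a lower bound goes back to Frank~\cite{Frank} and to Cheriyan, Seb\H{o}, and Szigeti~\cite{CSS}. We guess a few vertices of the optimum as Arora and Karakostas~\cite{AK} do. We connect these vertices by the algebraic method of Bj\"orklund, Husfeldt, and Taslaman~\cite{BHT} and Wahlstr\"om~\cite{Wahl}.

\subsection{Our results}

Our algorithms are randomized and run in polynomial time for every fixed $\eps\in(0,1)$. They always return a feasible walk, and the guarantees hold with high probability.

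\begin{theorem}\label{thm:tour}
For graphic $k$-TSP, Algorithm~\ref{alg:main} returns a walk of length at most $(10/7+\eps)\OPT$.
\end{theorem}

\begin{theorem}\label{thm:path}
For graphic $k$-stroll, one can compute a walk of length at most
\[
 (1+\eps)\OPT+\frac{k-1}{2}\le\Bigl(\frac32+\eps\Bigr)\OPT.
\]
\end{theorem}

\begin{corollary}\label{cor:orient}
Rooted orienteering in graph metrics has a $(3/2+\eps)$-approximation.
\end{corollary}

Trying all values of $k$ in Theorem~\ref{thm:tour} also gives a Lagrangian multiplier preserving guarantee for graphic PCTSP with a common penalty $\pi$. With $\rho=10/7+\eps$, we obtain a closed walk $W$ from $r$ such that every closed walk $W'$ from $r$ satisfies
\[
 |W|+\rho\pi\,(n-|V(W)|)\le\rho\bigl(|W'|+\pi\,(n-|V(W')|)\bigr).
\]

We do not obtain such guarantees in general metrics. Our proofs use both the unit edge lengths and the equal values of the vertices.

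\subsection{Why the ratio improves}

\paragraph{Bottleneck of the known analysis.}
Seb\H{o} and Vygen charge part of their tour to the even ears of a decomposition, each of which forces a repetition in a spanning tour. A walk that may skip vertices need not make these repetitions. The number of even ears is therefore not a lower bound on $\ex(O)$.

\paragraph{Our mechanism.}
For each even ear, a walk must either repeat a vertex or skip one. We use this to discard almost all ears with a single inner vertex, which are the most expensive ears to visit. What remains has at least as many vertices as $O$ (Lemma~\ref{lem:cap}). For the remaining ears, an average of three tours with weights $3/7$, $2/7$, $2/7$ costs at most $10/7$ per vertex, with exceptions paid for by $\ex(O)$ (Lemma~\ref{lem:frame}). This bound holds ear by ear, so it survives when we stop the decomposition early.

\paragraph{Meeting the quota.}
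A single ear can jump far past the quota, and a part of it may have no cheap way back. We therefore compute a \emph{skeleton}, a walk that passes near all of $O$ and has no more length or excess than $O$. As ears are added, we keep only the long stretches of the skeleton that avoid them. The last ear can then be cut off anywhere and closed cheaply. It may cross the skeleton many times, but the resulting pieces essentially form a forest, and this keeps their cost at $10/7$ per vertex.

\paragraph{Overview.}
Section~\ref{sec:alg} gives the algorithm. Section~\ref{sec:bounds} proves the two main bounds, and Section~\ref{sec:ratio} derives the results. The appendices construct the skeleton and the ear decomposition.

\section{The algorithm}\label{sec:alg}

\subsection{Waypoints and the skeleton}\label{sec:skeleton}

Put $\delta=\eps/7$. If $\OPT<\delta^{-2}$, exhaustive search finds an optimal walk. Otherwise we guess $L=\OPT$ and put $\Delta=\lceil\delta L\rceil\le2\delta L$. We also guess the set $A$ of \emph{waypoints}, the vertices at positions $0,\Delta,2\Delta,\ldots$ of $O$. There are at most $1/\delta+1$ of them. The algorithm tries all guesses and discards those for which a step fails. We describe and analyze the correct guess.

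Delete all vertices at distance more than $\Delta$ from $A$, and call the remaining graph $G$ again. It is connected and contains $O$, and all its vertices are still within distance $\Delta$ of $A$.

\begin{lemma}\label{lem:skeleton}
Among the $s$--$t$ walks of length at most $L$ that visit all of $A$, one of minimum excess can be found in randomized time $2^{|A|}(nL)^{O(1)}$, with failure probability at most $2^{-n}$.
\end{lemma}

The proof is in Appendix~\ref{app:skeleton}. We call this walk the \emph{skeleton} $Z$. It satisfies $|Z|\le\OPT$ and $\ex(Z)\le\ex(O)$. If $|V(Z)|\ge k$, we return $Z$, so assume $|V(Z)|<k$. In the rest of this section, $s=t=r$.

\subsection{Ears and links}\label{sec:ears}

An \emph{ear decomposition} builds a multigraph from one starting vertex by adding \emph{ears}. An ear is a path whose two ends are already present and whose inner vertices are new, or a cycle with exactly one vertex already present. An ear of the second kind is \emph{closed}, and that vertex is its end. Two parallel edges count as a cycle.

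Write $\iota(P)$ for the number of inner vertices of an ear $P$. A \emph{$j$-ear} has $j=\iota(P)+1$ edges, and it is \emph{even} if $j$ is even. It is \emph{trivial} if $j=1$, \emph{short} if $j\in\{2,3\}$, and \emph{long} if $j\ge4$. Trivial ears are placed last and otherwise ignored.

The \emph{root} of a block $B$ of $G$ is its vertex closest to $r$. Bridges count as blocks. If the root of $B$ is not $r$, it is a nonroot vertex of a unique block, the \emph{parent} of $B$. Let $2B$ be the multigraph with two copies of each edge of $B$.

\begin{lemma}\label{lem:nice}
One can compute in polynomial time an ear decomposition of $2B$ that starts at the root of $B$ and has the following properties.
\begin{enumerate}
\item[(a)] No ear decomposition of $2B$ has fewer even ears.
\item[(b)] No nontrivial ear ends at an inner vertex of a short ear.
\item[(c)] Inner vertices of different short ears are not adjacent.
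\end{enumerate}
\end{lemma}

This is the nice ear decomposition of~\cite{SV} with a prescribed starting vertex. Appendix~\ref{app:nice} gives a proof. By (b), we may list all long ears before the short ones.

Let $K$ be a vertex set in a graph. Suppose that each component left after deleting $K$ has at most two vertices, and that each of these vertices has a neighbor in $K$. We call these components \emph{pockets}. A \emph{link} of a pocket $f$ is a path with two distinct ends in $K$ whose inner vertices are exactly those of $f$. A family of pockets is \emph{independent} if each can be given a link so that the end pairs of these links, viewed as edges, form a forest. A largest independent subfamily of a given family, together with its links, can be found by intersecting a graphic matroid with a partition matroid. This is the earmuff construction of~\cite{SV}.

In a block $B$, let $K$ consist of the root and the inner vertices of the long ears. The pockets are then the interiors of the short ears. We compute a largest independent family of two-vertex pockets and replace their $3$-ears by the chosen links. We call these ears \emph{linked}. The replacement preserves (a)--(c).

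\subsection{Selecting and ordering the ears}\label{sec:select}

For an integer $e\ge1$, the \emph{selection} of $B$ with \emph{allowance} $e$ consists of all long ears, all linked ears, $e$ further $3$-ears, and $e$ of the $2$-ears. If fewer than $e$ ears of a kind are available, we take all of them. Let $\capa(B,e)$ be the total number of inner vertices of the selection, and put $\capa(B,0)=0$.

A block is \emph{needed} if it or one of its descendants has a waypoint as a nonroot vertex. We choose allowances $e_B\in\{0,\ldots,L\}$ and call $B$ \emph{used} if $e_B\ge1$. We minimize $\eta:=\sum_Be_B$ subject to the following conditions:
\begin{equation}\label{eq:dp}
 \text{needed blocks and parents of used blocks are used,}\qquad
 1+\sum_B\capa(B,e_B)\ge k.
\end{equation}
This is a knapsack problem on a forest with polynomially bounded integers, so dynamic programming solves it exactly.

If the root of $B$ is an inner vertex of a short ear of its parent, we call that ear the \emph{entrance} of $B$. We list ears $P_1,\ldots,P_q$ in two stages. Each stage treats parents before children and skips ears that are already listed.
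\begin{enumerate}
\item For each needed block, list its entrance, if any, and then its long ears. This gives $P_1,\ldots,P_{q_0}$.
\item For each used block, list its entrance, if any, and then its selection, with the long ears first.
\end{enumerate}
Let $X_j$ consist of $r$ and the inner vertices of $P_1,\ldots,P_j$. Each $P_j$ has its ends in $X_{j-1}$, and $|X_q|\ge k$.

\subsection{Stopping at the quota}\label{sec:stop}

Cut $Z$ at every visit to $X_j$. We call the resulting subwalks \emph{excursions} from $X_j$. An excursion is \emph{large} if it has more than $\Delta$ steps, so there are at most $1/\delta$ large excursions. For $j\le q_0$, let $Y_j$ consist of $X_j$ and the vertices of the large excursions from $X_j$. For $j>q_0$, let $Y_j=X_j$.

Let $j$ be the smallest index with $|Y_j|\ge k$. Since $Y_0\subseteq V(Z)$, we have $j\ge1$. We now build a multigraph $H$, the \emph{frame}. It may contain extra copies of vertices of $G$, and each of its edges is a copy of an edge of $G$. Thus walks in $H$ give walks in $G$.

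We start with $P_1,\ldots,P_{j-1}$, which we call \emph{basic} ears. If $j>q_0$ and $P_j$ is short, we add $P_j$ as another basic ear and stop. Otherwise we add two more kinds of ears.

\paragraph{Rails.}
If $j\le q_0$, put $Y=Y_{j-1}$ and add each large excursion from $X_{j-1}$ as an ear, called a \emph{rail}. A vertex outside $X_{j-1}$ that occurs several times on these excursions receives a new copy at each occurrence after the first. If $j>q_0$, put $Y=X_{j-1}$ and add no rails.

\paragraph{Rungs.}
In both cases $|Y|<k$ and $Y_j\subseteq Y\cup V(P_j)$, because every large excursion from $X_j$ is part of a large excursion from $X_{j-1}$. Follow $P_j$ from one end until it has supplied $k-|Y|$ vertices outside $Y$. Then continue along a shortest path to $Y$, using new copies of its inner vertices. Cut the resulting walk at the vertices of $Y$ and discard the pieces that are single edges. Add the other pieces as ears, called \emph{rungs}.

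\medskip
The inner vertices of $P_j$ are distinct and lie outside $X_{j-1}$. Hence
\begin{equation}\label{eq:rungs}
 \text{the end pairs of all rungs but the last form a forest, even when $X_{j-1}$ is contracted.}
\end{equation}

The closing path has at most $2\Delta$ edges, because every waypoint is within distance $\Delta$ of $Y$. Indeed, if $j\le q_0$, a waypoint outside $Y$ lies on an excursion with at most $\Delta$ steps. If $j>q_0$, a waypoint outside $Y$ lies in a pocket of a needed block and so has a neighbor in $X_{q_0}$.

\begin{algorithm}[H]
\caption{Graphic $k$-TSP}\label{alg:main}
\begin{algorithmic}[1]
\State If a feasible walk has fewer than $\delta^{-2}$ steps, return a shortest one.
\ForAll{guesses of $L$ and $A$}
\State Restrict $G$ and compute the skeleton $Z$. If $|V(Z)|\ge k$, record $Z$ and go to the next guess.
\State Compute the ear decomposition and the linked ears of every block.
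\State Compute allowances of minimum sum subject to~\eqref{eq:dp}.
\State List the ears and build the frame $H$.
\State Record the closed walk given by Lemma~\ref{lem:frame}.
\EndFor
\State \Return the shortest among the recorded walks and a doubled $k$-vertex tree containing $r$.
\end{algorithmic}
\end{algorithm}

\section{Bounds on visits and on tour length}\label{sec:bounds}

\subsection{How many vertices a walk can visit}

We first show that a walk of small excess visits an almost independent family of pockets.

\begin{lemma}\label{lem:links}
Let $K$ define pockets as in Section~\ref{sec:ears}, and let $W$ be a walk with both ends in $K$. Every family $\F$ of pockets met by $W$ has an independent subfamily of size at least $|\F|-\ex(W)$.
\end{lemma}

\begin{proof}
For $f\in\F$, take one maximal subwalk of $W$ inside $f$. Let $a_f,b_f\in K$ be the vertices immediately before and after it. The steps from these subwalks to the vertices $b_f$ are distinct, so at most $\ex(W)$ of them end at a previously visited vertex. Discard the corresponding pockets. For the others, the vertices $b_f$ are distinct, and $b_f$ is first visited after $a_f$. Hence the pairs $a_fb_f$ form a forest.

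The end pairs of the links of $f$ connect all neighbors of $f$ in $K$. This is clear if $|f|=1$. If $f=\{v,w\}$, it holds because a neighbor of $v$ and a neighbor of $w$ are either equal or the ends of a link. Consequently, when we remove $a_fb_f$ from the forest, some link of $f$ has its ends in different components. We replace the pairs by such links one at a time.
\end{proof}

The next lemma is the reason that the selection needs so few $2$-ears.

\begin{lemma}\label{lem:cap}
Let $W$ be a closed walk in a block $B$ through its root that uses each edge at most twice. If $\ex(W)=e\ge1$, then $|V(W)|-1\le\capa(B,e)$.
\end{lemma}

\begin{proof}
Let $\ell$ be the number of inner vertices of long ears, and let $p$ be the number of $2$-ears. Let $w_2$ and $w_3$ be the numbers of $2$-ears and $3$-ears whose interiors meet $W$. Let $u$ count the vertices missed by $W$ that lie inside a long ear or inside one of these $w_3$ ears. Then
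\begin{equation}\label{eq:count}
 |V(W)|-1=\ell+2w_3+w_2-u.
\end{equation}

We construct another ear decomposition of $2B$. The walk $W$ forms a connected Eulerian subgraph of $2B$. This subgraph has an ear decomposition with $|W|-|V(W)|+1=e$ ears, counting trivial ones. Next add the $u$ missed vertices, each by a closed $2$-ear. This is possible if we treat the long ears first and in order. Then add the short ears whose interiors avoid $W$, and finally add all remaining edges as trivial ears.

This decomposition has at most $e+u+(p-w_2)$ even ears. Ours has at least $p$. Lemma~\ref{lem:nice}(a) therefore gives $w_2-u\le e$. Since also $w_2\le p$, the selection contains at least $w_2-u$ of the $2$-ears.

By Lemma~\ref{lem:links}, there are at least $w_3-e$ linked ears, so the selection contains at least $w_3$ of the $3$-ears. The claim follows from~\eqref{eq:count}.
\end{proof}

\subsection{A tour of the frame}

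Every ear of $H$ lies in a single block of $H$. The ears in a block form an ear decomposition of it, starting at its vertex closest to $r$. Call an ear \emph{pendant} if no other ear \emph{of the same block of $H$} ends at one of its inner vertices. All rungs are pendant.

\begin{lemma}\label{lem:frame}
Let $\I$ be a set of pendant basic $3$-ears of the frame $H$ whose end pairs form a forest. Let $n_2$ be the number of basic $2$-ears, $n_3$ the number of basic $3$-ears outside $\I$, and $m$ the number of rails. One can compute in polynomial time a closed walk through all vertices of $H$ of length at most
\[
 \frac{10}{7}\bigl(|V(H)|-1\bigr)+\frac47n_2+\frac27n_3+\frac47(m+1).
\]
\end{lemma}

\begin{proof}
We treat each block $C$ of $H$ separately and take the union of the results. For $C$ we construct three connected spanning Eulerian multigraphs, which we call tours, and keep the smallest. We charge their edges to the ears as in Table~\ref{tab:charges}.

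\begin{table}[ht]
\centering
\caption{Upper bounds on the charge to an ear $P$ with $\iota$ inner vertices. The last rung is charged one more edge in Tours~2 and~3. The last column averages the others with weights $3/7$, $2/7$, $2/7$.}\label{tab:charges}
\medskip
\begin{tabular}{@{}lcccc@{}}
\toprule
Ear & Tour 1 & Tour 2 & Tour 3 & Average\\
\midrule
basic, $\iota=1$ & $2$ & $2$ & $2$ & $2$\\
basic, $\iota\ge2$, not pendant & $4\iota/3$ & $\iota+\lceil\iota/2\rceil$ & $\iota+\lfloor\iota/2\rfloor$ & $10\iota/7$\\
basic, $\iota\ge2$, pendant & $(4\iota+2)/3$ & $\iota+1-\mathbf 1_{P\in\I}$ & $\iota+1$ & $(8\iota+6-2\cdot\mathbf 1_{P\in\I})/7$\\
rail & $(4\iota+2)/3$ & $(3\iota+1)/2$ & $(3\iota+1)/2$ & $(10\iota+4)/7$\\
rung & $2\iota$ & $\iota$ & $\iota$ & $10\iota/7$\\
\bottomrule
\end{tabular}
\end{table}

We repeatedly use the following observation. If the degree parities at the inner vertices of an ear are prescribed, exactly two subsets of its edges realize them. These subsets are complementary, so the smaller has at most $\lceil\iota/2\rceil$ edges. We call it the \emph{smaller half}.

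\emph{Tour 1.} This is the construction of~\cite{MS}, applied to ears as in~\cite{SV}. For each nonpendant ear $P$, choose an inner vertex $v_P$ at which another ear of $C$ ends. Move the two edges of $P$ at $v_P$ to a new vertex $v'_P$, and add the edge $v_Pv'_P$. The resulting graph has no bridge, since $C$ has no bridge and no cut vertex.

Let $T$ be the set of odd-degree vertices of this graph. A cut with an odd number of $T$-vertices on each side has an odd number of edges, and hence at least three. By the theorem of Edmonds and Johnson~\cite{EJ}, there is a random edge set $J$ with odd-degree set $T$ that contains each edge with probability at most $1/3$. Such a distribution with polynomial support can be computed~\cite{GLS}. Each $v'_P$ has degree three. Thus $J$ always contains exactly one edge at $v'_P$, and each of the three has probability exactly $1/3$.

Mark the two edges of $P$ at each $v'_P$, and mark one edge of each pendant ear. Delete the marked edges in $J$, double the other edges in $J$, and contract the new edges. All degrees are even. Each ear loses at most one edge, so the result is connected.

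A nonpendant ear contributes at most $\frac43(\iota-1)+2\cdot\frac23=4\iota/3$ edges in expectation. A pendant ear is either contained in $J$ or disjoint from it. It therefore contributes at most $\iota+1+(\iota-1)/3=(4\iota+2)/3\le2\iota$. We take the best outcome.

\emph{A common part of Tours 2 and 3.} Let $X$ consist of the starting vertex of $C$ and the inner vertices of its basic ears. Take each rung of $C$ once. Add as few rail edges as possible so that every vertex of $C$ is connected to $X$. Without the rungs, we would need one edge for each inner vertex of a rail. By~\eqref{eq:rungs}, each rung other than the last saves one of these edges.

Now add on each rail the smaller half that makes its inner vertices even. Let $M$ be the resulting multiset. It charges at most $(3\iota+1)/2$ to a rail and $\iota$ to a rung, plus one for the last rung. All odd-degree vertices of $M$ lie in $X$, and none lies inside a pendant ear.

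\emph{Tour 2.} Take $M$ and one copy of each pendant basic ear. The starting vertex and the nonpendant basic ears form a connected subgraph $C_0$. It contains the ends of all basic ears. The end pairs of the ears of $\I$ in $C$ form a forest on $V(C_0)$. Extend this forest to a spanning tree of $V(C_0)$ by edges of $C_0$, and add those edges. We charge $\iota$ to each nonpendant basic ear and $-1$ to each ear of $\I$.

The multigraph is now connected, and its odd-degree vertices lie in $C_0$. Go through the ears of $C_0$ in reverse order. On each, add the smaller half that makes its inner vertices even. In the end the starting vertex is even as well.

\emph{Tour 3.} Start with $M$ and go through the basic ears in reverse order. If all inner vertices of the current ear $P$ are even, add $P$ once. This always happens when $P$ is pendant. Otherwise, let $F\ne\varnothing$ be the smaller half that makes them even. Add $P$ and a second copy of $F$, and delete both copies of one edge of $F$.

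In both cases, the inner vertices of $P$ become even and are connected to an end of $P$. Hence we obtain a tour. The charge to $P$ is at most $\max\{\iota+1,\ \iota-1+\lceil\iota/2\rceil\}$. This equals $2$ for $\iota=1$ and is at most $\iota+\lfloor\iota/2\rfloor$ for $\iota\ge2$.

\emph{Averaging.} The last column of Table~\ref{tab:charges} is at most $10\iota/7$ for long basic ears, for ears of $\I$, and for rungs other than the last. The average exceeds $10\iota/7$ by at most $2/7$ for the other basic $3$-ears. It exceeds it by at most $4/7$ for basic $2$-ears, rails, and the last rung. The values $\iota$ sum to $|V(H)|-1$, which proves the lemma.
\end{proof}

\section{The approximation guarantees}\label{sec:ratio}

\subsection{Tours}

\begin{proof}[Proof of Theorem~\ref{thm:tour}]
There are $n^{O(1/\delta)}$ guesses, and each takes polynomial time. The frame contains at least $k$ distinct vertices of $G$, so the output is feasible. Consider the correct guess.

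For a block $B$ in which $O$ has an edge, the steps of $O$ in $B$ form a closed walk $O_B$ through the root of $B$. We have $\ex(O_B)\ge1$ and $\sum_B\ex(O_B)=\ex(O)$. Put $e_B=\ex(O_B)$ for these blocks and $e_B=0$ for the others. By Lemma~\ref{lem:cap}, these allowances satisfy~\eqref{eq:dp}. Hence $\eta\le\ex(O)$.

Let $j$ be the index from Section~\ref{sec:stop}. We claim that Lemma~\ref{lem:frame} gives a walk of length at most
\begin{equation}\label{eq:final}
 \frac{10}{7}\bigl(k-1+\ex(O)+2\Delta\bigr)+\frac47\Bigl(\frac1\delta+1\Bigr).
\end{equation}

Suppose first that $j\le q_0$. Take $\I=\varnothing$, and let $b=n_2+n_3$. The $b$ short basic ears are the entrances of $b$ distinct needed blocks, whose roots lie in $X_{j-1}$. The skeleton enters each of these blocks and returns from it to its root. Thus at least $b$ of its repeated visits occur in $X_{j-1}$, and the rails contain at most $\ex(Z)-b$ extra copies. It follows that
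\[
 |V(H)|\le k+\ex(O)-b+2\Delta.
\]
The short ears add at most $4b/7$, and there are at most $1/\delta$ rails. This gives~\eqref{eq:final}.

Now suppose that $j>q_0$. Then there are no rails and $|V(H)|\le k+2\Delta$. Let $\I$ be the set of linked basic ears. Their end pairs form a forest, since they do so within each block of $G$.

We check that these ears are pendant. If there is a rung, then $P_j$ is a long ear of a block $B$, and no short ear or descendant of $B$ has been listed before it. Both ends of the rung therefore lie in $B$. Together with Lemma~\ref{lem:nice}(b), this shows that an ear ending at an inner vertex $v$ of a linked ear comes from a block of $G$ with root $v$. The vertex $v$ separates the two ears in $H$, as required.

A used block $B$ contributes at most $e_B$ selected $2$-ears, at most $e_B$ selected $3$-ears that are not linked, and one entrance. Since $e_B\ge1$,
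\[
 \frac47n_2+\frac27n_3\le\sum_{B\text{ used}}\Bigl(\frac67e_B+\frac47\Bigr)\le\frac{10}{7}\eta\le\frac{10}{7}\ex(O).
\]
This again gives~\eqref{eq:final}.

Finally, $\Delta\le2\delta L$ and $1/\delta+1\le2\delta L$. By~\eqref{eq:lower}, the value~\eqref{eq:final} is at most $(10/7+48\delta/7)\OPT\le(10/7+\eps)\OPT$.
\end{proof}

\subsection{Paths and orienteering}

For paths we keep the whole skeleton and use only the analogues of Tours~2 and~3. The skeleton may now have bridges, and the next lemma accounts for them.

\begin{lemma}\label{lem:path}
Let $H$ be obtained from the multigraph of an $s$--$t$ walk $Z$, possibly a single vertex, by adding nontrivial ears. Suppose that no ear ends inside a $2$-ear. Let $\I$ be a set of $2$-ears whose end pairs form a forest, and let $d$ be the number of other $2$-ears. One can compute an $s$--$t$ walk through all vertices of $H$ of length at most
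\[
 \frac32\bigl(|V(H)|-1\bigr)+\frac12\bigl(\ex(Z)+d\bigr).
\]
\end{lemma}

\begin{proof}
We group vertices into \emph{clusters}, starting with the singletons of $Z$. Consider the quotient of $Z$ obtained by contracting the clusters and deleting loops. While it has a cycle, merge the clusters on that cycle. The cyclomatic number of $Z$ is $\ex(Z)$, so there are at most $\ex(Z)$ such mergers. The final quotient is a tree with an Euler trail. It is thus a path from the cluster of $s$ to the cluster of $t$.

Next add the ears with at least two inner vertices, in order. Each closes a cycle with at least three nodes in the quotient, and we merge this cycle. Then, as long as some $2$-ear has its ends in different clusters, add it and merge its cycle, which also has at least three nodes. The quotient is a path after each merger. Let $\mathcal R$ be the set of $2$-ears that were not added. Each has both ends in one cluster.

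Fix a cluster $X$ and an even set $T\subseteq X$. By undoing the mergers, we construct two multigraphs on $X$ with odd-degree set $T$: an arbitrary one, and a connected spanning one. At a cycle with $c$ edges, the parities required of its $c$ clusters are realized by a set $F$ of at most $\lfloor c/2\rfloor$ cycle edges. For the first multigraph we take $F$. For the second we take the cycle and a second copy of $F$, and if $F\ne\varnothing$ we delete both copies of one edge of $F$. In each construction, the vertices of wrong parity then form an even set in each of the $c$ clusters, and we recurse.

Whatever the two parity requirements are, the cycle contributes at most
\[
 \lfloor c/2\rfloor+\max\{c,\ c+\lfloor c/2\rfloor-2\}
\]
edges to the two constructions together. This is at most $2(c-1)$ for $c\ge3$, and it is $2(c-1)+1$ for $c=2$. Over all final clusters $X$, the two constructions therefore use at most $2\sum_X(|X|-1)+\ex(Z)$ edges.

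We form two walks. Both contain the edges of the quotient path and the ears of $\mathcal R$, once each. In each cluster, the vertices whose parity is wrong for an $s$--$t$ walk then form an even set. The first walk adds the connected construction in each cluster. The second extends the end pairs of $\mathcal R\cap\I$ to a spanning tree of each cluster and corrects parity by the other construction.

If the quotient path has $p$ edges, then $|V(H)|-1=p+|\mathcal R|+\sum_X(|X|-1)$. The two lengths sum to at most
\[
 2p+4|\mathcal R|-|\mathcal R\cap\I|+3\sum_X(|X|-1)+\ex(Z)\le3\bigl(|V(H)|-1\bigr)+d+\ex(Z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Restrict $G$ and compute $Z$ as in Section~\ref{sec:skeleton}. Contract $V(Z)$ and root the blocks of the resulting graph at the contracted vertex. The \emph{central cell} is the subgraph of $G$ induced by $V(Z)$ and the blocks containing the contracted vertex. Its \emph{base} is $V(Z)$. Every other block is a \emph{cell} whose base is its root. The cells inherit the parent relation of the blocks.

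In each cell, let $K$ start as the base. As long as two adjacent vertices lie outside $K$, add an ear through their edge. Such an ear exists: in the contracted graph their block has a cycle through this edge and the root, and we take the part of this cycle that extends from the edge to $K$ in both directions. We call these ears \emph{main}. Each has at least two inner vertices.

The remaining vertices are singleton pockets. Compute a largest independent family of them, with links. The selection of a cell with allowance $e$ consists of its main ears, these links, and $e$ further pockets (or all that remain), each attached by a closed $2$-ear. By Lemma~\ref{lem:links}, the base and the selection have at least as many vertices as any walk in the cell with both ends in the base and excess at most $e$.

Choose allowances of minimum sum $\eta$ by dynamic programming, subject to three conditions. The central cell is used and has allowance $e_0\ge\ex(Z)$. Another cell is used if its allowance is positive, and then its parent must be used. The set $V(Z)$ and the selections of the used cells must contain at least $k$ vertices.

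The steps of $O$ in the central cell form an $s$--$t$ walk of length at most $L$ through $A$. By the choice of $Z$, its excess is at least $\ex(Z)$. The steps of $O$ in any other cell form a closed walk through the base. The excesses of these walks are feasible allowances, so $\eta\le\ex(O)$.

Start with $Z$ and treat the used cells, parents first. For each, add the $2$-ear containing its base if the base is not yet present. Then add its selection, with the main ears first. Stop when $k$ vertices are reached. If this happens before a main ear is complete, close the ear by a shortest path to the vertices present before it, using new copies of the inner vertices. This path stays in the cell and has at most $\Delta$ edges.

Apply Lemma~\ref{lem:path} in each cell, with the links as $\I$. In a noncentral cell, the base plays the role of $Z$. At most $\eta-e_0$ noncentral cells are used. Counting the last ear, there are at most $\eta+(\eta-e_0)+1$ of the $2$-ears outside $\I$. Since $\ex(Z)\le e_0$, the union of the walks has length at most
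\[
 \frac32(k-1+\Delta)+\frac12(2\eta+1)\le\OPT+\frac{k-1}{2}+2\Delta,
\]
by~\eqref{eq:lower}. Finally, $2\Delta\le\eps\OPT$ and $k-1\le\OPT$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orient}]
Let $k^*$ be the optimal number of vertices. If $k^*\le2/\eps$, some optimal walk has at most $4/\eps$ steps, and exhaustive search finds it. Otherwise, run the algorithm of Theorem~\ref{thm:path} for all $t$ and $k$, and keep the best walk of length at most $D$.

Consider $k=\lfloor k^*/(3/2+2\eps)\rfloor$. An optimal orienteering walk reaches its $k$th distinct vertex after at most $D-(k^*-k)$ steps. A traversal of a tree reaches $k$ vertices in at most $2k$ steps. Hence, for some $t$, the optimum of $k$-stroll is at most $\min\{D-k^*+k,\ 2k\}$. For this $t$, the walk we find has length at most
\[
 D-k^*+k+2\eps k+k/2\le D.
\]
We have $k^*/k\le3/2+O(\eps)$, and rescaling $\eps$ gives the claim.
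\end{proof}

\section{Conclusion}

In graph metrics, $k$-TSP can be approximated within $10/7+\eps$, and $k$-stroll and rooted orienteering within $3/2+\eps$. Randomness is used only to find the skeleton. We leave open whether graphic $k$-TSP can be approximated as well as graphic TSP. The larger open question is whether $k$-TSP admits the ratio $3/2$ in general metrics, or PCTSP a Lagrangian multiplier preserving guarantee with that ratio.

\appendix
\section{Finding the skeleton}\label{app:skeleton}

We prove Lemma~\ref{lem:skeleton} by the determinant method of~\cite{Wahl}, with one variable that counts steps and one that counts repetitions.

We may assume $s,t\notin A$. Replace each vertex by a \emph{main} copy and $L$ \emph{spare} copies. For $a\in A$, replace the main copy by two twins $a^0,a^1$ joined by a \emph{twin edge}. Join copies of adjacent vertices by \emph{ordinary} edges. A simple path is \emph{valid} if it starts at the main copy of $s$, ends at a copy of $t$, and contains every twin edge.

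An $s$--$t$ walk through $A$ with length $\ell\le L$ and excess $e$ gives a valid path with $\ell$ ordinary edges and $e$ spare vertices. Conversely, such a path gives a walk with length $\ell$ and excess at most $e$.

For $\sigma\in\{0,1\}^A$, define a weighted digraph $D_\sigma$ as follows.
\begin{itemize}
\item Each ordinary edge $f$ gives two opposite arcs. An arc has weight $x_f\alpha\beta$ if its head is spare, and $x_f\alpha$ otherwise. Here $x_f,\alpha,\beta$ are variables.
\item Each vertex other than a twin has a loop of weight $1$.
\item A new vertex $o$, without a loop, has an arc to the main copy of $s$ and an arc from each copy of $t$. These arcs have weight $1$.
\item For $a\in A$, all arcs leaving $a^{\sigma_a}$ are replaced by a single arc of weight $1$ to its twin.
\end{itemize}
In characteristic two, the determinant of the weighted adjacency matrix of $D_\sigma$ is the total weight of its cycle covers. Every cycle cover uses all twin arcs. Let $\Phi$ be the sum of these determinants over all $\sigma$.

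Suppose a cover has a twin arc outside the cycle through $o$. Take the first such arc in a fixed order of $A$, reverse its cycle, and flip $\sigma$ at the waypoints on that cycle. This is a weight-preserving involution without fixed points, so these covers cancel. In every remaining cover, the cycle through $o$ gives a valid path. Hence a nonzero coefficient of $\alpha^\ell\beta^e$ in $\Phi$ implies a valid path with at most $\ell$ ordinary edges and at most $e$ spare vertices.

Conversely, take a valid path, close it through $o$, and cover all other vertices by loops. The variables $x_f$ in the resulting monomial determine the cover and $\sigma$, so this monomial does not cancel.

The minimum excess is therefore the least $e$ for which $\alpha^\ell\beta^e$ has a nonzero coefficient for some $\ell\le L$. To find it, substitute random elements of a field of size $2^{\mathrm{poly}(n,L)}$ for the $x_f$ and interpolate in $\alpha,\beta$. The Schwartz--Zippel lemma bounds the error probability. To recover a path, delete ordinary edges one at a time whenever the minimum does not change. The remaining ordinary edges and the twin edges form an optimal valid path. We check the resulting walk before using it. \qed

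\section{Ear decompositions with a prescribed root}\label{app:nice}

We prove Lemma~\ref{lem:nice}, following~\cite{CSS,SV}. Let $r$ denote the root of $B$. If $B$ is a bridge, a single closed $2$-ear suffices. Assume therefore that $B$ is $2$-connected.

We use three known results. First, an ear decomposition with the minimum number $\varphi$ of even ears can be found in polynomial time in every $2$-edge-connected graph~\cite{Frank}. Second, a graph with an ear decomposition without even ears is \emph{factor-critical}: deleting any one vertex leaves a graph with a perfect matching~\cite{LP}. Third, Gallai's lemma states that a connected graph is factor-critical if each of its vertices is missed by some maximum matching~\cite{LP}.

\paragraph{Moving the start to $r$.}
Take a decomposition of $2B$ with $\varphi$ even ears and subdivide one edge of each even ear. The resulting graph $B'$ is $2$-connected and factor-critical. Fix a perfect matching $M$ of $B'-r$. Comparing $M$ with a perfect matching of $B'-v$ gives, for each $v\ne r$, an alternating path of even length from $v$ to $r$ that begins with an edge of $M$. For a neighbor $v$ of $r$, this path and the edge $vr$ form an odd cycle. We take it as the first ear.

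Let $X$ be the vertex set of the ears found so far. We maintain that $M$ contains a perfect matching $M'$ of the vertices outside $X$. Suppose $X\ne V(B')$, and let $F$ be $B'$ without the edges inside $X$.

We claim that $M'$ is not a maximum matching of $F$. Suppose it is. For $v\notin X$, follow the alternating path from $v$ until it first reaches $X$, and exchange along this part. This gives a maximum matching that misses $v$. The vertices of $X$ are missed by $M'$ itself. By Gallai's lemma, each component of $F$ is factor-critical and so contains exactly one vertex of $X$. One of these vertices is then a cut vertex of $B'$, a contradiction.

An augmenting path for $M'$ in $F$ is a nontrivial odd ear with distinct ends. We add it and continue. Suppressing the $\varphi$ subdivision vertices at the end gives a decomposition of $2B$ from $r$ with at most $\varphi$ even ears. Only its first ear is closed.

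\paragraph{Property (b).}
We maintain that no closed ear ends inside a short ear. If (b) fails, let $P$ be the first short ear with an inner vertex at which a nontrivial ear ends. Let $Q$ be the first nontrivial ear ending inside $P$, say at $v$. The other end $q$ of $Q$ differs from $v$. We replace $P$ and $Q$ by one ear $R$, placed in the position of $Q$.
\begin{itemize}
\item If $P$ has vertices $p,v,p'$, let $R=Q+vp$.
\item If $P$ has vertices $p,v,w,p'$ and $q=w$, let $R=pv+Q+wp'$.
\item If $P$ has vertices $p,v,w,p'$ and $q\ne w$, let $R=Q+vw+wp'$.
\end{itemize}
The unused edge of $P$ becomes a trivial ear. In the first case $P$ was even, and in the other cases $R$ has the parity of $Q$. Hence the number of even ears does not increase.

By the choice of $P$, neither $p$ nor $p'$ lies inside a short ear. Inner vertices of long ears remain inside long ears. The invariant is therefore preserved even if $R$ is closed.

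\paragraph{Property (c).}
Once (b) holds, suppose an edge $vv'$ joins inner vertices of different short ears $P$ and $P'$. The ear $P$ contains a path that starts at one of its ends, passes through all its inner vertices, and stops at $v$. The same holds for $P'$ and $v'$. Join these two paths by $vv'$, and let the result replace $P$ and $P'$ as the last nontrivial ear. The unused edges become trivial ears. The new ear is odd if $P$ and $P'$ are both odd, so the number of even ears does not increase. Property (b) is preserved.

Every replacement lowers the number of nontrivial ears, so the process stops after at most $n$ steps. \qed

\end{document}
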